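\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\pop}{\mathfrak{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vac}{v_{\Lambda_0}}
\newcommand{\mon}{\mathsf{m}}
\newcommand{\ps}{\mathsf{p}}
\DeclareMathOperator{\wt}{wt}

\title[Stability of the Chari-Loktev bases via reflections]{Stability of the Chari-Loktev bases\\ via Weyl reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67 (17B10, 05E05)}
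\keywords{current algebra, local Weyl module, Chari-Loktev basis, stability, symmetric function}

\begin{document}

\begin{abstract}
We give a short proof of Ravinder's theorem that the Chari-Loktev bases of the local Weyl modules of $\mathfrak{sl}_{r+1}[t]$ are stable inside the level one representations of $\widehat{\mathfrak{sl}}_{r+1}$. The factors of a basis monomial that change along the chain of Weyl modules are shown to act, in the stable range, as a simple reflection followed by a fixed symmetric function in the Heisenberg generators. The rank one case is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\mathfrak{sl}_{r+1}$, with highest root $\theta$. Chari and Pressley \cite{CP} attached to each dominant integral weight $\lambda$ a finite-dimensional module $W(\lambda)$ of the current algebra $\g[t]$, the local Weyl module. Monomial bases of these modules were found in \cite{CP} for $r=1$, and by Chari and Loktev \cite{CL} for all $r$. The modules $W(\lambda+k\theta)$, $k\geq0$, form an increasing chain of Demazure submodules of a single level one representation of the affine algebra $\ghat$, so their bases can be compared.

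Raghavan, Ravinder and Viswanath \cite{RRV2} indexed the Chari-Loktev (CL) basis by partition overlaid patterns (POPs), and defined a shift $\pop\mapsto\pop^k$ from the POPs for $\lambda$ to those for $\lambda+k\theta$. They conjectured that the normalized basis vectors $v_{\pop^k}$ are eventually independent of $k$, having proved this for $r=1$ in \cite{RRV1}. Ravinder \cite[Theorem 3.4]{R} proved it for all $r$, with an explicit stable range. His proof, the only one we know of, takes the rank one computation of \cite{RRV1} as an input. It combines that computation with the Frenkel-Kac description of the basic representation by Heisenberg polynomials, two commutation formulas, and two nested inductions.

We prove the same theorem (Theorem \ref{t:main}), in the same range, without these ingredients. Up to translation, the shift changes only the factors of a CL monomial that belong to simple roots. Two observations determine those factors. If the partition attached to the factor is empty, the factor is a divided power taking a highest weight vector of an $\mathfrak{sl}_2$ to the bottom of its string, so it acts as a reflection (Lemma \ref{l:refl}). Any other partition is produced from the empty one by commutators with the elements $h_\alpha\otimes t^{-n}$, because these commutators multiply by power sums (Proposition \ref{p:key}). The outcome is a formula for $v_{\pop^k}$ in which $k$ does not appear (Theorem \ref{t:formula}).

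The use of translation operators, including the weight computation \eqref{e:pairing}, follows \cite{RRV1,R}. Proposition \ref{p:key} is an explicit form of the stabilization in \cite[Proposition 4.8]{R}, and a Fock space description of the stable vectors for $r=1$ is already in \cite{RRV1}. Encoding products of commuting currents by symmetric polynomials is a standard device, see \cite{FS} and \cite[\S6]{CP}. Jing \cite{J} used vertex operators to express divided powers of currents through Schur functions in the quantum setting. Our contribution is the argument by reflections and commutators in \S\S\ref{ss:refl}--\ref{ss:key}.

\section{Notation and Preliminaries}

We work over $\C$. We write $X^{(n)}=X^n/n!$, and $[x]$ for the integer part of $x$.

\subsection{The Lie algebra $\mathfrak{sl}_{r+1}$}
Let $\mathfrak h\subset\g$ be the diagonal subalgebra, with coordinates $\varepsilon_1,\dots,\varepsilon_{r+1}$. The set $R^+$ of positive roots in the root system $R$ consists of the $\alpha_{i,j}=\varepsilon_i-\varepsilon_{j+1}$, $1\le i\le j\le r$. Put $\alpha_i=\alpha_{i,i}$, so that $\theta=\alpha_1+\dots+\alpha_r$. The root vector $x_{\varepsilon_i-\varepsilon_j}$ is the matrix unit $E_{i,j}$, and $h_\alpha=[x_\alpha,x_{-\alpha}]$. The invariant form satisfies $(\sum_p a_p\varepsilon_p|\alpha_{i,j})=a_i-a_{j+1}$.

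Let $Q$, $P$ and $P^+$ be the root lattice, the weight lattice and the set of dominant integral weights. Put $\varpi_i=\varepsilon_1+\dots+\varepsilon_i$ for $0\le i\le r$. Each $\mu\in P$ lies in $\varpi_i+Q$ for exactly one $i=i_\mu$. We write $\lambda\in P^+$ as $\sum_p\lambda_p\varepsilon_p$ with integers $\lambda_1\ge\dots\ge\lambda_{r+1}=0$.

\subsection{The affine Lie algebra $\ghat$ and its level one modules}
Our conventions are those of \cite{K}. We abbreviate $x\otimes t^n$ to $xt^n$, so that
\[
[xt^m,yt^n]=[x,y]t^{m+n}+m\,\delta_{m,-n}\operatorname{trace}(xy)\,c .
\]
Let $\delta$ be the null root, and let $\Lambda_i=\Lambda_0+\varpi_i-\frac12(\varpi_i|\varpi_i)\delta$, $0\le i\le r$, be the fundamental weights. The irreducible module $L(\Lambda_i)$, with highest weight vector $v_{\Lambda_i}$, is integrable, and $c$ acts on it as $1$. For $m\ge0$, put
\[
F_m:=L(\Lambda_0)_{\Lambda_0-m\delta}.
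\]
Then $(h_\alpha t^{-n})F_m\subset F_{m+n}$ for $n\geq 1$. Since $\Lambda_0$ plus a positive root is not a weight of $L(\Lambda_0)$,
\begin{equation}\label{e:vanish}
(x_\alpha t^d)\,F_m=0\qquad\text{for }\alpha\in R^+\text{ and }d\ge m.
\end{equation}

\subsection{Inclusions of Weyl modules}
For $\lambda\in P^+$, the weight space of $L(\Lambda_{i_\lambda})$ of weight $\Lambda_0+\lambda-\frac12(\lambda|\lambda)\delta$ is a line. By \cite{CL,FoL}, the $\g[t]$-module it generates is isomorphic to $W(\lambda)$, and we identify the two. These Demazure modules form a chain
\[
W(\lambda)\subset W(\lambda+\theta)\subset W(\lambda+2\theta)\subset\cdots
\]
with union $L(\Lambda_{i_\lambda})$.

\subsection{Partition overlaid patterns}
Let $\lambda\in P^+$. A \emph{pattern} for $\lambda$ is an array of integers $\lambda^j_i$, $1\le i\le j\le r+1$, with $\lambda^{r+1}_i=\lambda_i$, whose \emph{differences}
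\[
d_{i,j}:=\lambda^{j+1}_i-\lambda^j_i,\qquad d'_{i,j}:=\lambda^j_i-\lambda^{j+1}_{i+1}\qquad(1\le i\le j\le r)
\]
are non-negative. A \emph{POP} $\pop$ is a pattern together with partitions $\pi_{i,j}$, $1\le i\le j\le r$, where $\pi_{i,j}$ has at most $d_{i,j}$ parts, each at most $d'_{i,j}$. The set of POPs for $\lambda$ is $\PP_\lambda$. Put
\[
\wt\pop:=\lambda-\sum_{i\le j}d_{i,j}\alpha_{i,j},\qquad
b_{i,j}:=\sum_{p=i+1}^{j}d'_{p,j},\qquad
d(\pop_\ell):=\sum_{\ell\le i\le j\le r}\big(d_{i,j}b_{i,j}+|\pi_{i,j}|\big).
\]
In the language of \cite{R}, the last number is the depth of the restriction of $\pop$ to $\ell$. Note that $b_{i,i}=0$.

The \emph{shift} $\pop^k\in\PP_{\lambda+k\theta}$, for $k\ge0$, has the same partitions as $\pop$. Its pattern is obtained by adding $2k$ to $\lambda^j_1$ for $j>1$, nothing to $\lambda^j_j$ for $j>1$, and $k$ to all other entries. This adds $k$ to each $d_{i,i}$ and each $d'_{1,j}$, and changes no other difference. Hence
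\begin{equation}\label{e:shift}
\text{the shift preserves }\ \wt\pop,\ \text{ all }\ \pi_{i,j},\ b_{i,j},\ d(\pop_\ell),\ \text{ and all }\ d_{i,j}\ \text{ with } i<j.
\end{equation}

\section{The main result}

\subsection{The Chari-Loktev bases}
Let $\alpha\in R^+$, $d\ge0$, $d'\in\Z$, and let $\pi=(\pi_1\ge\dots\ge\pi_d\ge0)$ be a partition with at most $d$ parts. If $n_a$ of the numbers $\pi_1,\dots,\pi_d$ equal $a$, put
\[
x^-_\alpha(d,d',\pi):=\prod_{a\ge0}\big(x_{-\alpha}t^{d'-a}\big)^{(n_a)}.
\]
The factors commute. Order the pairs $(i,j)$, $1\le i\le j\le r$, lexicographically. \emph{All products over these pairs are written in increasing order from left to right.} For $\pop\in\PP_\lambda$, define
\[
v_\pop:=\epsilon_\pop\,\Big(\prod_{(i,j)}x^-_{\alpha_{i,j}}(d_{i,j},d'_{i,j},\pi_{i,j})\Big)\,w_\lambda,\qquad w_\lambda:=T_\lambda\,\vac .
\]
The translation operator $T_\lambda$ and the sign $\epsilon_\pop$ are those of \cite{R}; we recall them in \S\ref{ss:FK} and \S\ref{ss:formula}. Chari and Loktev order the pairs by $j$ first. This gives the same product, because two factors can fail to commute only if their indices have the form $(i,j)$ and $(j+1,q)$, and both orders put $(i,j)$ first.

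\begin{theorem}[\cite{CL}; see {\cite[Theorem 4.5]{RRV2}}]\label{t:CL}
The vectors $v_\pop$, $\pop\in\PP_\lambda$, are a basis of $W(\lambda)$.
\end{theorem}

We use this only in Corollary \ref{c:basis}.

\subsection{The main theorem: stability of the CL bases}
Call a POP $\pop$ \emph{stable} if $d_{\ell,\ell}\ge d(\pop_\ell)$ for all $1\le\ell\le r$.

\begin{theorem}\label{t:main}
If $\lambda\in P^+$ and $\pop\in\PP_\lambda$ is stable, then $v_{\pop^k}=v_\pop$ in $L(\Lambda_{i_\lambda})$ for every $k\ge0$.
\end{theorem}

The proof is in \S\ref{s:proof}.

\begin{remark}
We use divided powers, as does \cite{RRV1}. The factorials are missing from the monomials displayed in \cite[\S3.1]{R}, but the statement needs them: without them, for $r=1$ and $\lambda=0$, Lemma \ref{l:refl} would give $v_{\pop^k}=k!\,\vac$. In terms of ordinary powers, Theorem \ref{t:main} says that the shift by $k$ multiplies the vector by $\prod_i(n_i+k)!/n_i!$, where $n_i$ is $d_{i,i}$ minus the number of parts of $\pi_{i,i}$.
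\end{remark}

\subsection{Bases for level one representations of $\ghat$}
As in \cite[\S3.3]{R}, one can pass to the limit.

\begin{corollary}\label{c:basis}
The sets $\mathcal B_k=\{v_\pop:\pop\in\PP_{\lambda+k\theta}\text{ stable}\}$ increase with $k$, and their union is a basis of $L(\Lambda_{i_\lambda})$.
\end{corollary}

\begin{proof}
Shifts of stable POPs are stable by \eqref{e:shift}. So the $\mathcal B_k$ increase by Theorem \ref{t:main}, and they are linearly independent by Theorem \ref{t:CL}. A weight space $M$ of $L(\Lambda_{i_\lambda})$ is finite-dimensional, so it lies in some $W(\lambda+k\theta)$. Exactly $\dim M$ elements $\pop$ of $\PP_{\lambda+k\theta}$ then have $v_\pop\in M$. The shift is injective, and by \eqref{e:factor} and \eqref{e:degree} below it preserves the weight of $v_\pop$. Also $\pop^n$ is stable for $n\ge d(\pop_1)$. Thus $\mathcal B_{k+n}$ contains a basis of $M$ for large $n$.
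\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{Frenkel-Kac translation operators}\label{ss:FK}
This subsection collects the standard facts needed to define $v_\pop$. For a real root $\gamma=\alpha+n\delta$, put $x_\gamma=x_\alpha t^n$ and $h_\gamma=h_\alpha+nc$. Then $(x_\gamma,h_\gamma,x_{-\gamma})$ is an $\mathfrak{sl}_2$-triple, and the operator
\[
r_\gamma:=e^{-x_\gamma}e^{x_{-\gamma}}e^{-x_\gamma}
\]
on $L(\Lambda_0)$ is the action of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the corresponding $SL_2$. Therefore
\begin{gather}
r_{-\gamma}=r_\gamma^{-1},\qquad r_\gamma^2=(-1)^{h_\gamma},\qquad r_\alpha\,(h_\alpha t^n)=-(h_\alpha t^n)\,r_\alpha\quad(\alpha\in R),\label{e:sl2a}\\
r_\gamma\, w=x_{-\gamma}^{(d)}\,w\qquad\text{if }\ x_\gamma w=0\ \text{ and }\ h_\gamma w=d\,w.\label{e:sl2b}
\end{gather}

Frenkel and Kac \cite[\S2.3]{FK} define invertible operators $T_\beta$, $\beta\in Q$, on $L(\Lambda_0)$ such that
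\[
T_\alpha=r_{\delta-\alpha}\,r_\alpha\quad(\alpha\in R),\qquad T_\beta T_{\beta'}=\epsilon(\beta,\beta')\,T_{\beta+\beta'},\quad \epsilon(\beta,\beta')\in\{\pm1\}.
\]
These conditions determine each $T_\beta$ up to sign. We take $T_{d\alpha}=T_\alpha^d$ for $\alpha\in R$ and $d\ge0$, a choice that is implicit in the sign of \cite[Theorem 4.7]{R}. The remaining signs are arbitrary.

Conjugation by $\operatorname{diag}(t,\dots,t,1,\dots,1)$, with $i$ entries equal to $t$, lifts to an automorphism $\phi_i$ of $\ghat$ that preserves the invariant form and sends $x_\alpha t^n$ to $x_\alpha t^{n+(\varpi_i|\alpha)}$. It maps the raising Chevalley generators into $\g[t]$, which kills $\vac$. So $L(\Lambda_0)$ twisted by $\phi_i$ is irreducible with highest weight vector $\vac$, whose weight is now $\Lambda_i$. Let $T_{\varpi_i}:L(\Lambda_0)\to L(\Lambda_i)$ be the resulting bijection: $T_{\varpi_i}\vac=v_{\Lambda_i}$ and $XT_{\varpi_i}=T_{\varpi_i}\phi_i(X)$ for $X\in\ghat$. Finally, put $T_{\varpi_i+\beta}:=T_{\varpi_i}T_\beta$ and $\epsilon(\varpi_i+\beta,\beta'):=\epsilon(\beta,\beta')$.

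For $\mu\in P$, $\beta\in Q$ and $\alpha\in R$, we then have
\begin{gather}
T_\mu T_\beta=\epsilon(\mu,\beta)\,T_{\mu+\beta},\label{e:T1}\\
(x_\alpha t^n)\,T_\mu=T_\mu\,(x_\alpha t^{n+(\mu|\alpha)})\quad(n\in\Z),\qquad (h_\alpha t^n)\,T_\mu=T_\mu\,(h_\alpha t^n)\quad(n\ne0),\label{e:T2}\\
T_\mu F_m\ \text{ has weight }\ \Lambda_0+\mu-\big(m+\tfrac12(\mu|\mu)\big)\delta.\label{e:T3}
\end{gather}
For $\mu\in Q$, see \cite[Propositions 1.2 and 2.3]{FK}; the reason for \eqref{e:T2} and \eqref{e:T3} is that $r_{\delta-\alpha}r_\alpha$ lifts the diagonal loop $t^{-h_\alpha}$. The general case follows from the definition of $T_{\varpi_i}$.

\subsection{A formula for the stable vectors}\label{ss:formula}
For $\pop\in\PP_\lambda$, put
\[
\nu_{i,j}:=\lambda-\sum_{(p,q)\ge(i,j)}d_{p,q}\alpha_{p,q},\qquad
\epsilon_\pop:=\prod_{i=1}^r(-1)^{[d_{i,i}/2]}\,\prod_{(i,j)}\epsilon(\nu_{i,j},\,d_{i,j}\alpha_{i,j}).
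\]
This is the sign of \cite[\S4.4]{R}. It applies to every POP, shifted or not.\footnote{In the expression displayed there for $\pop^k$ with $k>0$, one must accordingly read $d_{p,p}+k$ for $d_{p,p}$ inside the cocycle.} Define operators on $L(\Lambda_0)$ by
\[
A_{i,j}:=x^-_{\alpha_{i,j}}(d_{i,j},\,d_{i,j}-b_{i,j},\,\pi_{i,j})\;T_{d_{i,j}\alpha_{i,j}}.
\]

The ring of symmetric functions over $\C$ is the polynomial ring in the power sums $\ps_1,\ps_2,\dots$ \cite[I.2]{M}. For a symmetric function $f$ and a root $\alpha$, let $f[\alpha]$ be the operator obtained from $f$ by the substitution $\ps_n\mapsto-h_\alpha t^{-n}$. Let $\mon_\pi$ be the monomial symmetric function of a partition $\pi$.

\begin{theorem}\label{t:formula}
If $\pop$ is stable, then
\[
v_\pop=T_{\wt\pop}\Big(\prod_{(i,j)}C_{i,j}\Big)\vac,\qquad\text{where}\quad
C_{i,j}:=\begin{cases}\mon_{\pi_{i,i}}[\alpha_i]\;r_{\alpha_i},& i=j,\\ A_{i,j},& i<j.\end{cases}
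\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main} from Theorem \ref{t:formula}]
By \eqref{e:shift}, $\pop^k$ is stable whenever $\pop$ is, and the right hand side of the formula is the same for $\pop$ and $\pop^k$.
\end{proof}

It remains to prove Theorem \ref{t:formula}.

\subsection{The empty partition}\label{ss:refl}

\begin{lemma}\label{l:refl}
Let $\alpha\in R^+$, $u\in F_m$ and $d\ge m$. Then
\[
(-1)^{[d/2]}\,(x_{-\alpha}t^d)^{(d)}\,T_{d\alpha}\,u=r_\alpha u .
\]
\end{lemma}

\begin{proof}
Write $T=T_\alpha$ and $S_n=r_{\alpha-n\delta}$. By \eqref{e:T2} and \eqref{e:vanish},
\[
(x_\alpha t^{-d})\,T^du=T^d\,(x_\alpha t^d)\,u=0 .
\]
By \eqref{e:T3}, $h_\alpha-dc$ acts on $T^du$ by $2d-d=d$. So \eqref{e:sl2b}, with $\gamma=\alpha-d\delta$, gives $(x_{-\alpha}t^d)^{(d)}T^du=S_dT^du$. It now suffices to show that
\[
S_nT^n=(-1)^{[n/2]}S_0\qquad(n\ge0).
\]
Since $T=S_1^{-1}S_0$, this holds for $n=0,1$. By \eqref{e:T2} we have $S_{n+2}T=TS_n$, and so $S_{n+2}T^{n+2}=T(S_nT^n)T$. Since $c$ acts as $1$, \eqref{e:sl2a} gives $S_0^2=-S_1^2$, and so
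\[
TS_0T=S_1^{-1}S_0^2S_1^{-1}S_0=-S_0 .
\]
The identity follows by induction on $n$.
\end{proof}

\subsection{Arbitrary partitions}\label{ss:key}

\begin{proposition}\label{p:key}
Let $\alpha\in R^+$, $u\in F_m$, and let $\pi$ be a partition. If $d\ge m+|\pi|$, then
\[
(-1)^{[d/2]}\,x^-_\alpha(d,d,\pi)\,T_{d\alpha}\,u=\mon_\pi[\alpha]\;r_\alpha u .
\]
\end{proposition}

\begin{proof}
Fix $d$, and define a linear map $Y$ from $\C[z_1,\dots,z_d]$ to operators on $L(\Lambda_0)$ by
\[
Y(z_1^{a_1}\cdots z_d^{a_d}):=\frac{(-1)^{[d/2]}}{d!}\,(x_{-\alpha}t^{d-a_1})\cdots(x_{-\alpha}t^{d-a_d})\;T_{d\alpha}.
\]
For a symmetric function $f$, let $Y(f)$ mean $Y(f(z_1,\dots,z_d))$. The polynomial $\mon_\pi(z_1,\dots,z_d)$ is a sum of $d!/\prod_an_a!$ monomials, all with the same image under $Y$. Hence the left hand side in the proposition is $Y(\mon_\pi)u$.

Put $H_n=h_\alpha t^{-n}$ for $n\ge1$. It commutes with $T_{d\alpha}$ by \eqref{e:T2}, and $[H_n,x_{-\alpha}t^a]=-2x_{-\alpha}t^{a-n}$. By the Leibniz rule,
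\begin{equation}\label{e:rec}
2\,Y(\ps_nf)=Y(f)\,H_n-H_n\,Y(f).
\end{equation}
We claim that, for every product $f$ of power sums and every $m$,
\[
Y(f)\,u=f[\alpha]\,r_\alpha u\qquad\text{if }\ u\in F_m\ \text{ and }\ m+\deg f\le d .
\]
For $f=1$ this is Lemma \ref{l:refl}. Assume it for $f$, and let $u\in F_m$ with $m+n+\deg f\le d$. The claim for $f$ applies both to $u$ and to $H_nu\in F_{m+n}$. So \eqref{e:rec} and $r_\alpha H_n=-H_nr_\alpha$ give
\[
2\,Y(\ps_nf)\,u=f[\alpha]\,r_\alpha H_nu-H_nf[\alpha]\,r_\alpha u=-2H_nf[\alpha]\,r_\alpha u=2\,(\ps_nf)[\alpha]\,r_\alpha u .
\]
This proves the claim. Since $\mon_\pi$ is a linear combination of products of power sums of degree $|\pi|$, the proposition follows.
\end{proof}

For example, $\mon_{(2,1)}=\ps_2\ps_1-\ps_3$. For $u=\vac$, $\pi=(2,1)$ and $d\geq3$ we get the vector $(H_2H_1+H_3)\vac$, in agreement with \cite[Example 1]{RRV1}.

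\subsection{Proof of Theorem \ref{t:formula}}
Let $\pop\in\PP_\lambda$ be any POP. The coefficients of $\varepsilon_i$ and $\varepsilon_{j+1}$ in $\nu_{i,j}$ are, respectively,
\[
\lambda^{r+1}_i-\sum_{q=j}^rd_{i,q}=\lambda^j_i
\qquad\text{and}\qquad
\lambda^{r+1}_{j+1}-\sum_{q=j+1}^rd_{j+1,q}+\sum_{p=i}^jd_{p,j}=\lambda^{j+1}_{j+1}+\sum_{p=i}^jd_{p,j}.
\]
Also $\lambda^j_i-\lambda^{j+1}_{j+1}=d'_{i,j}+\sum_{p=i+1}^j(d_{p,j}+d'_{p,j})$, by telescoping. Hence
\begin{equation}\label{e:pairing}
(\nu_{i,j}|\alpha_{i,j})=d'_{i,j}-d_{i,j}+b_{i,j}.
\end{equation}
By \eqref{e:T1}, \eqref{e:T2} and \eqref{e:pairing},
\[
\epsilon(\nu_{i,j},d_{i,j}\alpha_{i,j})\;x^-_{\alpha_{i,j}}(d_{i,j},d'_{i,j},\pi_{i,j})\;T_{\nu_{i,j}+d_{i,j}\alpha_{i,j}}=T_{\nu_{i,j}}\,A_{i,j}.
\]
The weight $\nu_{i,j}+d_{i,j}\alpha_{i,j}$ is the $\nu$ of the next pair, or $\lambda$ if $(i,j)=(r,r)$. Moreover $\nu_{1,1}=\wt\pop$. Applying the last identity to the factors of $v_\pop$ from right to left, we obtain
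\begin{equation}\label{e:factor}
v_\pop=\prod_{i=1}^r(-1)^{[d_{i,i}/2]}\cdot T_{\wt\pop}\Big(\prod_{(i,j)}A_{i,j}\Big)\vac .
\end{equation}

For $\alpha\in R^+$, the space $T_{d\alpha}F_m$ has weight $\Lambda_0+d\alpha-(m+d^2)\delta$ by \eqref{e:T3}, while $x^-_\alpha(d,d-b,\pi)$ has weight $-d\alpha+(d^2-db-|\pi|)\delta$. Thus
\begin{equation}\label{e:degree}
A_{i,j}\,F_m\subset F_{m+d_{i,j}b_{i,j}+|\pi_{i,j}|}.
\end{equation}
Consequently the vector on which $A_{\ell,\ell}$ acts in \eqref{e:factor} lies in $F_m$ with $m=d(\pop_\ell)-|\pi_{\ell,\ell}|$. If $\pop$ is stable, then $d_{\ell,\ell}\ge m+|\pi_{\ell,\ell}|$. As $b_{\ell,\ell}=0$, Proposition \ref{p:key} says that $(-1)^{[d_{\ell,\ell}/2]}A_{\ell,\ell}$ and $C_{\ell,\ell}$ agree on this vector. Making this replacement in \eqref{e:factor} for each $\ell$ gives the formula. \qed

\end{document}
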